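# Rényi entropy minimizers among log-concave laws: the threshold 3/5 and general moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the minimum Rényi entropy of every order $\alpha\in(0,1)$ among log-concave random variables of given variance. The minimizer is uniform for $\alpha\le 3/5$ and is a truncated exponential for $3/5<\alpha<1$. This settles the remaining range of a problem of Białobrzeski and Nayar. We also extend their theorem on symmetric laws from the variance to $p$-th moments, and determine exactly for which $p$ it remains true. Finally, using a recent entropy bound of OpenAI, we show that simplices are the minimizers in $\mathbb R^n$ for $\alpha\le (n+1)/(n+3)$.

## 1. Known and new results

For $X$ with density $f$, let $h_\alpha(X)=\frac1{1-\alpha}\log\int f^\alpha$, and let $h_1$ be the Shannon entropy. The function $\alpha\mapsto h_\alpha(X)$ is strictly decreasing unless $X$ is uniform. Put $\Lambda(\alpha)=\frac{\log\alpha}{\alpha-1}$, with $\Lambda(1)=1$.

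### Previous work

**Symmetric log-concave laws.** Madiman, Nayar and Tkocz [MNT] proved that the uniform law minimizes $h_\alpha(X)-\log\|X\|_p$ for $\alpha\le1$ and $0<p\le2$. Białobrzeski and Nayar [BN] treated $p=2$ and all $\alpha$. The minimizer is uniform for $\alpha\le\alpha^*\approx1.241$ and Laplace (two-sided exponential) for $\alpha\ge\alpha^*$.

**General log-concave laws.** The bound $h_\alpha(X)\ge\frac12\log\operatorname{Var}X+\Lambda(\alpha)$ is attained by the exponential law. It was proved for $\alpha\ge2$ in [BN], where the range $0<\alpha<2$ was left open. Melbourne, Nayar and Roberto [MNR] proved it for $\alpha\ge1$. For $\alpha<1$, their theorem gives only the non-sharp constant $1$.

**Higher dimensions.** A recent preprint of OpenAI [O] proves that every log-concave vector $\xi$ in $\mathbb R^m$ satisfies
$$h_1(\xi)\ge m+\tfrac12\log\det\operatorname{Cov}\xi. \tag{1}$$
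It also proves that simplices are the only maximizers of $\det\operatorname{Cov}(K)/|K|^2$ among convex bodies. By [BN, Corollary 4], (1) gives the sharp constant $m\Lambda(\alpha)$ for $\alpha\ge1$. The symmetric analogue of (1) is open; see [KM].

### New results

For $0<\alpha<1$ and $\ell>0$, let $E_\ell$ have density proportional to $e^{-x}\mathbf 1_{(0,\ell)}(x)$. Then $h_\alpha(E_\ell)-\frac12\log\operatorname{Var}E_\ell$ equals
$$F_\alpha(\ell)=\frac1{1-\alpha}\log\frac{1-e^{-\alpha\ell}}{\alpha(1-e^{-\ell})^\alpha}-\frac12\log\Big(1-\frac{\ell^2}{4\sinh^2(\ell/2)}\Big).$$

**Theorem 1.** Let $X$ have a log-concave density on $\mathbb R$.

(a) If $0<\alpha\le3/5$, then
$$h_\alpha(X)\ge\tfrac12\log\operatorname{Var}X+\tfrac12\log12,$$
with equality exactly for uniform laws.

(b) If $3/5<\alpha<1$, then $F_\alpha$ has a unique critical point $b_\alpha\in(0,\infty)$, and
$$h_\alpha(X)\ge\tfrac12\log\operatorname{Var}X+F_\alpha(b_\alpha),$$
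with equality exactly for affine images of $E_{b_\alpha}$. Moreover, $F_\alpha(b_\alpha)<\min\{\frac12\log12,\Lambda(\alpha)\}$.

Thus neither the uniform nor the exponential law is optimal when $3/5<\alpha<1$.

For $p>0$, define $\alpha_p$ by $\Lambda(\alpha_p)=\frac1p\log\Gamma(p+2)$. In particular, $\alpha_1=2$ and $\alpha_2=\alpha^*$. Let $p_+\approx2.615$ solve $\alpha_p=1$, and let $p_-\approx0.297$ be the solution in $(0,1)$ of $p\alpha_p=1$. Consider the inequality
$$h_\alpha(X)\ge\log\big(2\|X\|_p\big)+\min\Big\{\frac{\log(p+1)}p,\ \Lambda(\alpha)-\frac{\log\Gamma(p+1)}p\Big\}. \tag{2}$$
The two terms in the minimum correspond to the uniform and Laplace laws.

**Theorem 2.** In the class of symmetric log-concave random variables, the following hold.

(a) Inequality (2) holds whenever $\alpha\ge\max\{1,1/p\}$. Equality holds exactly for uniform laws when $\alpha<\alpha_p$, for Laplace laws when $\alpha>\alpha_p$, and for both when $\alpha=\alpha_p$.

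(b) If $\alpha<\max\{1,1/p\}$, the Laplace law does not minimize $h_\alpha(X)-\log\|X\|_p$.

(c) Inequality (2) holds for all $\alpha>0$ if and only if $p_-\le p\le p_+$. The equality cases are then as in (a).

The main theorem of [BN] is the case $p=2$ of (c). Part (a), together with [MNT], gives the sharp Shannon entropy bound for every $p>0$.

**Theorem 3** (using [O]). Let $X$ have a log-concave density on $\mathbb R^n$, and let $0<\alpha\le\frac{n+1}{n+3}$. Then
$$h_\alpha(X)\ge\frac12\log\det\operatorname{Cov}X+\frac12\log\frac{(n+1)^{n+1}(n+2)^n}{(n!)^2},$$
with equality exactly for uniform laws on simplices.

Theorems 1 and 2 do not depend on [O], and their proofs need no computer calculations. For $n\ge2$, the range $\frac{n+1}{n+3}<\alpha<1$ is not settled here.

The main tool is a variational analysis of Bobkov's concave profile [B]. A quantile parametrization with zero counting was used for a different extremal problem by Grechuk; see [P, Supplement A]. Other borrowed ideas are credited where they occur.

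Throughout, $s(t)=\sinh t/t$. We use the following bounds for $t>0$:
$$0<(\log s)'<1,\qquad(\log s)''\le\tfrac13,\qquad t\coth t-1\le\tfrac{t^2}3,\qquad s(t)^2-1\ge\tfrac{t^2}3+\tfrac{2t^4}{45}. \tag{3}$$
The second follows from $s(t)=\prod_{k\ge1}(1+t^2/k^2\pi^2)$ and implies the third. The last comes from the Taylor series.

## 2. Profiles and the first variation

Let $f=e^{-V}$ be a nonincreasing log-concave density on $(0,L)$, where $L\le\infty$. Define $x(u)$ by $\int_{x(u)}^Lf=u$, and define the *profile* $I(u)=f(x(u))$. Then
$$I'(u)=V'(x(u)),\qquad x(u)=\int_u^1\frac{dv}{I(v)},\qquad e^{-h_\alpha(f)}=\|I\|_{\alpha-1}.$$
Here $\|\cdot\|_\delta$ is the power mean on $(0,1)$, read as the geometric mean when $\delta=0$.

These formulas identify such densities with the cone $\mathcal C$ of positive, nondecreasing, concave functions on $(0,1)$. We extend each $I\in\mathcal C$ continuously to $[0,1]$. It has a representation
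$$I(u)=I(0)+\int_{(0,1]}\min(u,v)\,d\nu(v),\qquad\nu\ge0. \tag{4}$$

We maximize the scale-invariant functional $\Phi=\log\sigma-h_\alpha$ over $\mathcal C$ in two settings:

- **(V)** $\sigma^2=\operatorname{Var}X$. Put $\mu=\mathbb EX$ and $g(x)=(x-\mu)/\sigma^2$.
- **(P)** $\sigma=\|X\|_p$. Put $g(x)=x^{p-1}/\sigma^p$.

A maximizer exists in both settings. Indeed, the normalization $I(1)=1$ gives $u\le I(u)\le1$ and $x(u)\le\log(1/u)$. Helly's selection theorem and dominated convergence therefore apply.

Define
$$W(x)=\frac{f(x)^{\alpha-1}}{\int f^\alpha},\qquad\tau(x)=\frac1{f(x)}\int_x^Lgf .$$
Both are positive on $(0,L)$, and $\int Wf=\int\tau f=1$. We also regard them as functions of $u$, and put $\kappa=(W-\tau)/I$.

If $\psi/I$ is bounded, replacing $I$ by $I+\varepsilon\psi$ changes $x(u)$ at the rate $-\int_u^1\psi/I^2$. Dominated convergence and Fubini's theorem give
$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}\Phi(I+\varepsilon\psi)=\int_0^1\kappa\psi\,du=\int_0^L(W-\tau)\,\psi(u(x))\,dx. \tag{5}$$

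A *piece* of $f$ is a maximal open interval on which $V$ is affine. Its *slope* is the value of $V'$ there.

**Lemma 4.** Let $I$ be a maximizer for (V), or for (P) with $p\ge1$. Put $K(v)=\int_0^1\min(u,v)\kappa(u)\,du$.

(i) $K\le0$ on $(0,1]$, and $K=0$ on the support of $\nu$.

(ii) If $(0,a)$ is a piece of slope zero and $a<L$, then $\int_0^a(W-\tau)(x-a/2)\,dx\ge0$.

(iii) If $I(0)>0$, then every piece $J$ of positive slope satisfies
$$\int_J(W-\tau)\,dx=\int_J(W-\tau)f\,dx=0. \tag{6}$$

*Proof.* Adding a positive multiple of $\min(u,v)$ keeps $I$ in $\mathcal C$, so $K(v)\le0$. For any Borel set $A$, the perturbation $\int_A\min(u,v)\,d\nu(v)$ is allowed with both signs. Hence $\int_AK\,d\nu=0$. Continuity of $K$ gives (i).

We have $K'(v)=\int_v^1\kappa$ and $K''=-\kappa$. At any $v\in(0,1)$ in the support of $\nu$, part (i) gives $K(v)=K'(v)=0$. Equivalently,
$$\int_0^vu\kappa\,du=0,\qquad\int_v^1\kappa\,du=0. \tag{7}$$
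For (ii), take $v=u(a)$. Combine the second identity in (7) with $\int_v^1(u-v)\kappa\,du=K(1)-K(v)\le0$, and note that $u-v=f(0)(a-x)$.

If $I(0)>0$, the perturbation $\psi=1$ is allowed with both signs, so (7) also holds at $v=0$. If $I'(1-)=\nu(\{1\})>0$, it holds at $v=1$. Thus on a piece of positive slope, $\kappa$ is orthogonal to all affine functions of $u$. These include $1$ and $I$, which gives (iii). ∎

## 3. Proof of Theorem 1

Part (a) for $\alpha<3/5$ follows from the case $\alpha=3/5$ by monotonicity. So assume $3/5\le\alpha<1$, and put $\beta=1-\alpha$.

### 3.1. Truncated exponentials

**Lemma 5.** There is $b_\alpha\in[0,\infty)$ such that $F_\alpha'<0$ on $(0,b_\alpha)$ and $F_\alpha'>0$ on $(b_\alpha,\infty)$. We have $b_\alpha=0$ exactly when $\alpha=3/5$. Moreover,
$$\beta<\tfrac13\ \text{ and }\ \beta\ell<1\quad\Longrightarrow\quad F_\alpha'(\ell)<0. \tag{8}$$

*Proof.* Put $t=\ell/2$. Differentiation gives
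$$2\sinh t\cdot F_\alpha'(2t)=\frac{s(\beta t)}{s(\alpha t)}-\frac{B(t)}{A(t)}, \tag{9}$$
where
$$A(t)=\frac{3(\sinh^2t-t^2)}{t^4},\qquad B(t)=\frac{3(t\cosh t-\sinh t)}{t^3}.$$
The functions $A$ and $B$ are the moment generating functions of the densities $\frac18(2-|x|)_+^3$ and $\frac34(1-x^2)_+$. Convolve the first density with the uniform law on $[-\beta,\beta]$, and the second with the uniform law on $[-\alpha,\alpha]$. Let $d$ be the first convolution minus the second. Then (9) has the sign of
$$\Delta(t)=s(\beta t)A(t)-s(\alpha t)B(t)=2\int_0^\infty d(x)\cosh(tx)\,dx.$$

We find the signs of $d$. Put $\gamma=2-\beta=1+\alpha$.

- On $[\gamma,2+\beta)$, the second convolution vanishes, so $d>0$. Beyond $2+\beta$, we have $d=0$.
- On $[\beta,\gamma]$, with $v=\gamma-x$,
$$8d(x)=(v+\beta)^3+\beta^2(v+\beta)-v^2(3-v)/\alpha .$$
This cubic has positive leading and constant coefficients, so it has at most two positive roots. Also $8d(\beta)=2\alpha^3+10\alpha^2-10\alpha+2$. This equals $4/125$ at $\alpha=3/5$ and increases thereafter, so $d(\beta)>0$.
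- On $[0,\beta]$, we have $d'(x)=-x(3\gamma^2+x^2-12\beta)/(8\beta)\le0$. Hence $d>0$ there.

Since $\int_0^\infty d=0$, the sign pattern of $d$ is $+,-,+$. Consequently $D(x)=\int_x^\infty d$ is negative on some interval $(0,x_0)$ and positive on $(x_0,2+\beta)$. Integration by parts gives
$$\frac{\Delta(t)}{2t\sinh(tx_0)}=\int_0^\infty D(x)\frac{\sinh(tx)}{\sinh(tx_0)}\,dx .$$
The right side is strictly increasing in $t$, because the quotient decreases in $t$ for $x<x_0$ and increases for $x>x_0$. It is positive for large $t$. Near zero, $\Delta(t)=\frac{3-5\alpha}{15}t^2+O(t^4)$. This proves the assertions about $b_\alpha$.

To prove (8), first take $\alpha=2/3$ and $t=3$. Then
$$\frac{s(1)}{s(2)}=\frac1{\cosh1}<0.65<\frac{60}{92}<\frac{6\sinh3}{\sinh^23-9}<\frac{B(3)}{A(3)}.$$
So (9) is negative for all $t\le3$ when $\alpha=2/3$. Its right side decreases in $\alpha$, so the same holds for $\alpha>2/3$.

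If $t>3$ and $\beta t<1/2$, use $B(t)/A(t)>(t-1)/s(t)$ and (3) to get
$$s(\alpha t)\frac{B(t)}{A(t)}>(t-1)e^{-\beta t}>2e^{-1/2}>s(1/2)>s(\beta t).\qquad∎$$

### 3.2. Reduction to monotone densities

We use decreasing rearrangement, as in [MNR], and keep track of equality.

Let $(X,T)$ be uniform under the graph of a log-concave density $f$. Let $r(t)$ and $c(t)$ be the length and midpoint of the interval $\{f>t\}$. If $T'$ is an independent copy of $T$, then
$$\operatorname{Var}X=\tfrac1{12}\mathbb E\,r(T)^2+\tfrac12\mathbb E\big(c(T)-c(T')\big)^2 .$$
The intervals are nested, so $|c(t)-c(t')|\le\frac12|r(t)-r(t')|$. Equality holds exactly when the two intervals share an endpoint.

Replace each interval by $(0,r(t))$. This preserves $h_\alpha$. It preserves log-concavity because $y\mapsto r(e^{-y})$ is concave where positive. It strictly increases the variance unless one endpoint of $\{f>t\}$ is independent of $t$, that is, unless $f$ is monotone on its support.

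It therefore suffices to identify the maximizers for (V).

### 3.3. A maximizer has only one piece

Let $I$ be a maximizer for (V), with $I(1)=1$.

**Step 1: the endpoints.** Since $I(u)\ge u$ and $x(u)\le\log(1/u)$, we have
$$\tau/W\le Cu^{1-\alpha}\log(e/u)\to0\qquad(u\to0).$$
Also $\tau/W\to0$ as $u\to1$, because $\int gf=0$. Thus $K$ is strictly concave on an open interval adjacent to each endpoint. Being nonpositive, it has at most one zero in each of these intervals. By Lemma 4(i), $I$ is affine near $0$ and near $1$.

If $I(0)=0$, then $\kappa(u)\ge cu^{\alpha-2}$ near $0$. This gives $K(v)/v\to+\infty$ as $v\to0$, contradicting $K\le0$.

Hence $I(0)>0$ and $L<\infty$. The density has a first piece $(0,x_1)$ and a last piece $(x_2,L)$. Suppose, for a contradiction, that they are distinct. Then $x_1\le x_2$, and their slopes satisfy $0\le\lambda_1<\lambda_2$.

If $\lambda_1=0$, then on the first piece $W$ is constant and $\sigma^2\tau=\mu x-x^2/2$. Since $\mu>x_1/2$,
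$$\int_0^{x_1}(W-\tau)(x-x_1/2)\,dx=-\frac{(\mu-x_1/2)x_1^3}{12\sigma^2}<0 .$$
This contradicts Lemma 4(ii). So $\lambda_1>0$.

**Step 2: the lengths of the two pieces.** On piece $i$, let $y\in(0,\ell_i)$ be $\lambda_i$ times the distance from its left endpoint. Put $\theta_i=\lambda_i^2\sigma^2\tau$ and $d_i=\lambda_i(x_i-\mu)$. Then
$$\frac{d\theta_i}{dy}=\theta_i-\lambda_i(x-\mu).$$
Since $\tau$ vanishes at $0$ and $L$,
$$\theta_1=y-(1+d_1-\ell_1)(e^y-1),\qquad\theta_2=y+d_2+1-(\ell_2+d_2+1)e^{y-\ell_2}. \tag{10}$$

Define
$$\mathcal G_\ell(\theta)=\int_0^\ell\theta(y)(e^{-y}-m_\ell)\,dy,$$
where $m_\ell>0$ is chosen so that $\mathcal G_\ell(e^{\beta y})=0$. The factor $e^{-y}-m_\ell$ changes sign once. Hence $\mathcal G_\ell(\theta)<0$ if $\theta e^{-\beta y}$ is strictly increasing, and $\mathcal G_\ell(\theta)>0$ if it is strictly decreasing. On each piece $W$ is proportional to $e^{\beta y}$, so (6) gives
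$$\mathcal G_{\ell_i}(\theta_i)=0. \tag{11}$$

For the law $E_\ell$ itself, the function $\sigma^2\tau$ is
$$\vartheta_\ell(y)=y-\ell\,\frac{e^y-1}{e^\ell-1}.$$
The profile of $E_\ell$ is $u+1/(e^\ell-1)$. By (5) with $\psi=1$, the integral $\int(W-\tau)\,dx$ for this law has the sign of $F_\alpha'(\ell)$. Since $\int(W-\tau)f=0$, we also have $\mathcal G_\ell(\tau)=m_\ell\int(W-\tau)\,dx$. Thus $\mathcal G_\ell(\vartheta_\ell)$ has the sign of $F'_\alpha(\ell)$.

Because $\theta_1(\ell_1)>0$ and $\theta_2(0)>0$, formula (10) can be written as
$$\theta_1=\vartheta_{\ell_1}+c_1(e^y-1),\qquad\theta_2=\vartheta_{\ell_2}+c_2(1-e^{y-\ell_2}),\qquad c_1,c_2>0 .$$
After multiplication by $e^{-\beta y}$, the first added term is strictly increasing and the second is strictly decreasing. So (11) gives $F_\alpha'(\ell_1)>0>F_\alpha'(\ell_2)$. By Lemma 5,
$$\ell_2<b_\alpha<\ell_1. \tag{12}$$

**Step 3: the position of the mean.** Both functions in (10) are concave. For $\theta_1$, note that $I(u)\ge\lambda_1u$ gives $\mu=\int_0^1u/I\,du\le1/\lambda_1$, so $1+d_1-\ell_1=1-\lambda_1\mu\ge0$. For $\theta_2$, note that $\ell_2+d_2=\lambda_2(L-\mu)>0$.

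Thus $\log(\theta_ie^{-\beta y})$ is concave. By (11), it is not strictly monotone. Its derivative is $\alpha-\lambda_i(x-\mu)/\theta_i$, so
$$\alpha\theta_1(\ell_1)\le d_1,\qquad\alpha\theta_2(0)\ge d_2 .$$
By (10), these inequalities say that $d_1\ge G_-(\ell_1)$ and $d_2\le G_+(\ell_2)$, where
$$G_-(\ell)=\frac{\alpha(\ell-1+e^{-\ell})}{\alpha+\beta e^{-\ell}},\qquad G_+(\ell)=\frac{\alpha\big(1-(1+\ell)e^{-\ell}\big)}{\beta+\alpha e^{-\ell}} .$$
In particular $d_1>0$, and therefore $d_2\ge d_1$. The function $G_+$ is strictly increasing, so (12) yields $G_-(\ell_1)<G_+(\ell_1)$. After clearing denominators, this becomes
$$\beta\ell_1(\cosh\ell_1-1)<\sinh\ell_1-\ell_1 .$$
But $\sinh\ell-\ell\le\min\{\ell/3,1\}(\cosh\ell-1)$. The first bound follows from Taylor series, and the second from $1-e^{-\ell}\le\ell$. Hence $\beta<1/3$ and $\beta\ell_1<1$. Now (8) gives $F'_\alpha(\ell_1)<0$, contradicting (12).

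Every maximizer therefore has one piece, so it is uniform or a rescaled $E_\ell$. Since $F_\alpha(0+)=\frac12\log12$ and $F_\alpha(\infty)=\Lambda(\alpha)$, Lemma 5 completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

For symmetric $X$, we have $h_\alpha(X)=h_\alpha(|X|)+\log2$. So we must find the maximizers for (P). For $a\ge0$, let $f_a$ be the density on $(0,\infty)$ proportional to $\min\{1,e^{a-x}\}$.

**Lemma 6.** If $\alpha\ge2$ and $p>0$, every maximizer is uniform or a rescaled $f_a$.

*Proof.* Suppose that a maximizer is a sum $I=I_1+I_2$ of nonproportional elements of $\mathcal C$. The reverse Minkowski inequality with exponent $-1$ gives
$$\frac1{x_I(u)}\ge\frac1{x_{I_1}(u)}+\frac1{x_{I_2}(u)},$$
strictly for small $u$. Applying it again with exponent $-p$ gives $1/\sigma(I)>1/\sigma(I_1)+1/\sigma(I_2)$. Hence
$$\|I\|_{\alpha-1}\le\|I_1\|_{\alpha-1}+\|I_2\|_{\alpha-1}\le e^{\Phi(I)}\Big(\frac1{\sigma(I_1)}+\frac1{\sigma(I_2)}\Big)<\|I\|_{\alpha-1},$$
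a contradiction. By (4), $I$ is therefore a multiple of $1$ or of some $\min(u,v)$. These are the stated densities. ∎

**Lemma 7.** The same conclusion holds if $1\le\alpha\le2$ and $p\ge1$.

*Proof.* **Step 1: at most one change of slope.** This is the degrees-of-freedom argument of [FG] and [MNT], adapted to unbounded support.

Let $f=e^{-V}$ be a maximizer. Extend $V$ by the constant $V(0)$ to the left of $0$, and let $\omega=V''$, a measure on $[0,L)$. Suppose its support contains two points. Choose disjoint compact sets $A_1,A_2\subset[0,L)$ of positive measure, and put $\psi_i(x)=\int_{A_i}(x-t)_+\,d\omega(t)$.

Some nonzero combination $\psi=c_0+c_1\psi_1+c_2\psi_2$ satisfies $\int\psi f=\int x^p\psi f=0$. Put $f_\varepsilon=f\,(1+\varepsilon\psi)_+$. For small $|\varepsilon|$, the set where $1+\varepsilon\psi>0$ is an interval, and on it
$$(\log(1+\varepsilon\psi))''\le\frac{\varepsilon\psi''}{1+\varepsilon\psi}\le\omega .$$
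Since $V$ and $\psi$ are constant to the left of $0$, it follows that $f_\varepsilon$ is log-concave and nonincreasing.

The function $\psi$ grows at most linearly and $f$ decays exponentially. So the mass and $p$-th moment of $f_\varepsilon$ differ from those of $f$ by $o(\varepsilon^2)$. For $\alpha>1$,
$$\int\big(f_\varepsilon^\alpha+f_{-\varepsilon}^\alpha-2f^\alpha\big)=\alpha(\alpha-1)\varepsilon^2\int f^\alpha\psi^2+o(\varepsilon^2).$$
For $\alpha=1$, the corresponding second difference of $\int f\log f$ is $\varepsilon^2\int f\psi^2+o(\varepsilon^2)$. In either case, one of the normalized densities $f_{\pm\varepsilon}$ has larger $\Phi$, a contradiction.

After scaling, a nonuniform maximizer is therefore proportional to $\min\{1,e^{a-x}\}$ on $(0,a+\ell)$, where $a\ge0$ and $0<\ell\le\infty$. Assume that $\ell<\infty$. We will construct a better competitor.

**Step 2: a comparison criterion.** Put $\delta=\alpha-1\in[0,1]$ and $t=\ell/2$. On the last piece, use the variables $y=x-a$ and $z=e^y$.

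By (6), the measures $\tau f\,dx$ and $Wf\,dx$ give this piece the same mass $w$. Let $\mathbb E_\tau$ and $\mathbb E_W$ denote expectations under their normalized restrictions to it. Again by (6),
$$\mathbb E_\tau z=\mathbb E_Wz=:\bar z .$$
The density of $y$ under $\mathbb E_W$ is proportional to $e^{-\alpha y}$. Under $\mathbb E_\tau$, it is proportional to
$$T(y)=\int_y^\ell(a+v)^{p-1}e^{-v}\,dv .$$
The function $T$ is decreasing. Since $p\ge1$, the ratio $T(y)/(e^{-y}-e^{-\ell})$ is nondecreasing.

Suppose $I^*\in\mathcal C$ equals $\rho I$ on this piece and equals $I$ elsewhere. Hölder's inequality and Fubini's theorem give
$$\frac{\sigma(I^*)}{\sigma(I)}\ge\int_0^1g(x(u))\,x^*(u)\,du=\int_0^1\tau\frac I{I^*}\,du=1-w+w\,\mathbb E_\tau\rho^{-1}.$$
Also
$$\frac{\|I^*\|_\delta}{\|I\|_\delta}=\big(1-w+w\,\mathbb E_W\rho^\delta\big)^{1/\delta}.$$
Here and below, expressions at $\delta=0$ are understood as limits. Concavity of the logarithm gives $\Phi(I^*)-\Phi(I)\ge wQ(\rho)$, where
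$$Q(\rho)=\log\mathbb E_\tau\rho^{-1}+\frac1\delta\log\mathbb E_W\rho^\delta .$$
It suffices to find an admissible $\rho$ with $Q(\rho)>0$.

**Step 3: the case $t\le1$.** Take $\rho=z$, which makes $I^*$ constant.

Choose $\xi>0$ with $e^\xi s(\xi)=\bar z$. If $y$ is uniform on $(0,2\xi)$, then $z$ again has mean $\bar z$. Since $T$ is decreasing, the density of $\mathbb E_\tau$ minus this uniform density has sign pattern $+,-,+$, possibly with empty parts. This difference is orthogonal to $1$ and $z$. Subtracting from the convex function $1/z$ its affine interpolant at the two crossing points gives
$$\mathbb E_\tau z^{-1}\ge e^{-\xi}s(\xi)=s(\xi)^2/\bar z .$$

Next, let
$$C(v)=\log\mathbb E_Wz^v=vt+\log s((\alpha-v)t)-\log s(\alpha t).$$
By (3), $C''\le t^2/3$, and
$$\frac{C(\delta)}\delta\ge C(1)-\frac{(1-\delta)t^2}6,\qquad\log\bar z=C(1)\ge t-\frac{(1+2\delta)t^2}6 .$$
Therefore
$$Q(z)\ge2\log s(\xi)-(1-\delta)t^2/6.$$

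Suppose the right side is nonpositive. Then
$$\xi=\log\bar z-\log s(\xi)\ge t-\frac{(1+\delta)t^2}4\ge\frac{(3-\delta)t}4=:\xi_0 .$$
Since $\xi_0\le3/4$,
$$2\log s(\xi)\ge2\log\Big(1+\frac{\xi_0^2}6\Big)\ge\frac{2\xi_0^2}{6+\xi_0^2}>\frac{8\xi_0^2}{27}=\frac{(3-\delta)^2t^2}{54}\ge\frac{(1-\delta)t^2}6 .$$
This contradicts the supposition. So $Q(z)>0$.

**Step 4: the case $t\ge1$.** Put $r=(z-1)/(e^\ell-1)$ and take $\rho=1-r$. Then $I^*$ is a multiple of some $\min(u,v)$, so it is admissible.

Let $\mathbb E_1$ correspond to the density proportional to $e^{-y}$ on $(0,\ell)$. Put
$$\chi=\frac{\mathbb E_Wr}{\mathbb E_1r}=\frac{\mathbb E_\tau r}{\mathbb E_1r}\in(0,1],\qquad M=\frac{(\mathbb E_1r)^2}{\mathbb E_1[r\rho]},\qquad\zeta=\mathbb E_1[-\log\rho].$$
By Step 2, $\mathbb E_\tau[\,\cdot\,]=\mathbb E_1[\theta\rho\,\cdot\,]$ for a nondecreasing function $\theta$.

Apply Chebyshev's integral inequality with weight $re^{-y}$ to two oppositely monotone pairs: $(\theta,\rho)$ and $(e^{-\delta y},-r^{-1}\log\rho)$. This gives
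$$\mathbb E_\tau\rho^{-1}=1+\mathbb E_1[\theta r]\ge1+\chi M,\qquad\mathbb E_W[-\log\rho]\le\chi\zeta .$$
By Jensen's inequality and concavity of the logarithm,
$$Q(\rho)\ge\log(1+\chi M)-\chi\zeta\ge\chi\big(\log(1+M)-\zeta\big).$$

Direct integration gives
$$\zeta=\frac\ell{e^\ell-1},\qquad k:=\mathbb E_1z=\ell+\zeta,\qquad\mathbb E_1z^2=e^\ell=k/\zeta .$$
Note that $k\zeta=s(t)^{-2}$ and $k+\zeta=2t\coth t$. Using (3) and $t\ge1$, we obtain
$$M=\frac{\zeta(k-1)^2}{k(k+\zeta-2)}=\zeta+\frac{\zeta^2}2\cdot\frac{s(t)^2-1}{t\coth t-1}\ge\zeta+\frac{17}{15}\cdot\frac{\zeta^2}2 .$$
On the other hand, $\zeta\le2/(e^2-1)<1/3$, so
$$e^\zeta-1\le\zeta+\frac{\zeta^2}{2(1-\zeta/3)}\le\zeta+\frac98\cdot\frac{\zeta^2}2<M .$$
Thus $Q(\rho)>0$.

Both cases contradict maximality, so $\ell=\infty$. ∎

**Lemma 8.** Let $\varphi(a)=\Phi(f_a)$. If $\alpha\ge\max\{1,1/p\}$, then $\varphi$ has no local maximum in $(0,\infty)$. If $\alpha p<1$, then $\varphi(a)>\varphi(0)$ for small $a>0$.

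*Proof.* Put $q=p+1$, $c=1/\alpha$ and $M(a)=\int_0^\infty(a+t)^qe^{-t}\,dt$. Then
$$\int x^pf_a=\frac M{q(a+1)},\qquad\int f_a^\alpha=\frac{a+c}{(a+1)^\alpha},\qquad M'=M-a^q .$$
Consequently, including when $\alpha=1$,
$$\varphi'(a)=\frac1p\Big(\frac a{a+1}-\frac{a^q}M\Big)-\frac a{(a+1)(a+c)} .$$
As $a\to0$, we have $\varphi'(a)/a\to1/p-\alpha$. This proves the second assertion.

For the first, write $\mathcal L[k]=\int_0^\infty e^{-at}k(t)\,dt$ and $j(t)=(q(1+t)^p-1)/p$. We have
$$\frac M{a^q}=1+\mathcal L[q(1+t)^p],\qquad\frac{M-a^q-a^p}{pa^q}=\mathcal L[j],\qquad a\mathcal L[j]=1+\mathcal L[j'].$$
It follows that
$$\frac{(a+1)(a+c)M}{a^{q+1}}\,\varphi'(a)=\mathcal L[k],\qquad k(t)=cj(t)-qt(1+t)^{p-1}.$$
Now $k(0)=c>0$, and the assumption $c\le\min\{1,p\}$ gives
$$k'(t)=q(1+t)^{p-2}\big[(c-1)+(c-p)t\big]\le0 .$$
Thus $a\mathcal L[k]=\int_0^\infty e^{-t}k(t/a)\,dt$ is either strictly increasing in $a$ or a positive constant. This excludes a local maximum of $\varphi$. ∎

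### Completion of the proof

**(a)** If $p\ge1$ or $\alpha\ge2$, Lemmas 6–8 show that every maximizer is uniform or exponential. Comparing these two values gives (2) and its equality cases.

It remains to treat $p<1$ and $\alpha<2$. By Khinchin's representation, $|X|$ has the law of $RU$, where $U$ is uniform on $(0,1)$ and independent of $R\ge0$. The case $(p,\alpha)=(1,2)$, just proved, gives
$$h_\alpha(|X|)\ge h_2(|X|)\ge\log\|R\|_1\ge\log\|R\|_p=\log\|X\|_p+\frac{\log(p+1)}p .$$
Equality holds throughout exactly when $R$ is constant. Since $\alpha_p>2$ here, this is the claim.

**(b)** If $\alpha p<1$, apply Lemma 8. If $\alpha<1$, truncate the exponential law at a large value $\ell$. This lowers $h_\alpha$ by $(1+o(1))e^{-\alpha\ell}/(1-\alpha)$, but changes $\log\|X\|_p$ by only $O(\ell^pe^{-\ell})$.

**(c)** Suppose $\alpha_p\ge\max\{1,1/p\}$. Then (a) covers $\alpha\ge\alpha_p$. Monotonicity of $h_\alpha$, which is strict for nonuniform laws, covers $\alpha<\alpha_p$.

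If instead $\alpha_p<\max\{1,1/p\}$, then (b) shows that (2) fails at $\alpha=\alpha_p$.

It remains to identify the set of $p$ with $\alpha_p\ge\max\{1,1/p\}$. With $\Psi=\Gamma'/\Gamma$, the function
$$\frac1p\log\Gamma(p+2)=\int_0^1\Psi(2+pt)\,dt$$
is increasing, so $\alpha_p$ is decreasing. For $p\ge1$, the condition is therefore $p\le p_+$.

For $p<1$, the condition is $\Lambda(1/p)-\frac1p\log\Gamma(p+2)\ge0$. The derivative of this difference is
$$\int_0^1t\Big[\frac1{(p+(1-p)t)^2}-\Psi'(2+pt)\Big]dt .$$
It is positive because $\Psi'(2+pt)\le\Psi'(2)=\pi^2/6-1<1$. The difference is negative near $0$ and positive at $1$. So the condition is $p\ge p_-$. ∎

## 5. Proof of Theorem 3

We apply (1) in dimension $n+1$. The construction extends to densities the cone construction used for convex bodies by Fradelizi and Marín Sola [FM, §5].

By monotonicity, it suffices to take $\alpha=(n+1)/(n+3)$. Let $f$ be the density of $X$, and put $g=f^{-1/(n+3)}$. The function $g$ is convex, and so is its perspective $G(x,t)=tg(x/t)$ for $t>0$.

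Let $\xi$ have the log-concave density $e^{-G}/Z$ on $\mathbb R^n\times(0,\infty)$. Substituting $x=ty$ gives
$$Z=n!\int g^{-(n+1)}=n!\int f^\alpha,\qquad h_1(\xi)=n+1+\log Z .$$
Hence (1) gives $\det\operatorname{Cov}\xi\le Z^2$.

Write $\tilde y=(y,1)$. The same substitution gives
$$b:=\mathbb E\xi=\frac{(n+1)!}Z\int\tilde y\,g^{-(n+2)}\,dy,\qquad M:=\mathbb E\,\xi\xi^{\mathsf T}=\frac{(n+2)!}Z\int\tilde y\tilde y^{\mathsf T}g^{-(n+3)}\,dy .$$
For every vector $v$, the Cauchy–Schwarz inequality yields
$$\langle v,b\rangle^2\le\frac{n+1}{n+2}\langle Mv,v\rangle. \tag{13}$$
Taking $v=M^{-1}b$ gives $\langle M^{-1}b,b\rangle\le\frac{n+1}{n+2}$. Therefore
$$Z^2\ge\det(M-bb^{\mathsf T})\ge\frac{\det M}{n+2}=\frac1{n+2}\Big(\frac{(n+2)!}Z\Big)^{n+1}\det\operatorname{Cov}X .$$
Since $(\int f^\alpha)^{n+3}=e^{2h_\alpha(X)}$, this is the asserted inequality.

If equality holds, then (13) is an equality for some $v\ne0$. This forces $g$ to be affine on the interior of the support of $f$. A negative power of a positive affine function is log-concave only when it is constant. So $X$ is uniform on a convex body, and by [O] that body is a simplex.

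Conversely, a simplex $K$ attains equality, because
$$\frac{\det\operatorname{Cov}(K)}{|K|^2}=\frac{(n!)^2}{(n+1)^{n+1}(n+2)^n}.\qquad∎$$

**Remark.** The constant in Theorem 3 is $n+\frac12(3-\log2\pi)+o(1)$. At $\alpha=1-c/n$, a product of exponentials gives $n+c/2+o(1)$. So for $c<3-\log2\pi\approx1.16$ and large $n$, the simplex is not a minimizer. The gap $1-\alpha=2/(n+3)$ in Theorem 3 therefore has the optimal order.
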